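# A short proof of Kostant's theorem on the cascade and the coadjoint structure of the nilradical of a Borel subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B=NH$ be a Borel subgroup of a complex semisimple group and let $\mathfrak n=\operatorname{Lie}N$. Kostant proved that $B$ has an open orbit $X\cong N/R\times\mathfrak r_-^\times$ in $\mathfrak n^*$, where both factors are defined by the cascade of orthogonal roots. He deduced that $S(\mathfrak n)^N$ is a multiplicity-free polynomial ring on prime generators. We give a short proof of these results. Bracketing with a highest root vector turns a coadjoint equation into an adjoint equation for a single coroot, and this yields the isotropy group and the cross-section at once. No Heisenberg subalgebras are used. The invariants are then read off from the group of invertible functions on $X$.

**MSC (2020) subject codes:** 17B08, 17B20, 13A50.

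## 0. Introduction

**0.1.** Fix a triangular decomposition $\mathfrak g=\mathfrak n_-+\mathfrak h+\mathfrak n$ of a complex semisimple Lie algebra, with roots $\Delta$ and positive roots $\Delta_+$, and put $\mathfrak b=\mathfrak h+\mathfrak n$. Let $H,N,B$ be the corresponding subgroups of the simply connected group $G$. The adjoint action is written $gx$. A weight $\nu$ defines a character $\chi_\nu$ of $B$, trivial on $N$.

The Killing form identifies $\mathfrak n^*$ with $\mathfrak g/\mathfrak b\cong\mathfrak n_-$. We write the resulting action of $B$ on $\mathfrak n_-$ with a dot:
$$b\cdot z=z'\iff bz-z'\in\mathfrak b. \tag{0.1}$$
On $N$ it is the coadjoint action. If $A(Y)$ denotes the ring of regular functions on a variety $Y$, then $S(\mathfrak n)=A(\mathfrak n_-)$ as $B$-modules.

Let $\mathcal B=\{\beta_1,\dots,\beta_m\}$ be the cascade, defined in §1, and let $\Lambda(\mathcal B)$ be the lattice it generates. Choose $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$ in which $e_i$ and $f_i$ are root vectors for $\beta_i$ and $-\beta_i$. Put
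$$\mathfrak r=\sum_i\mathbb Ce_i,\qquad R=\exp\mathfrak r,\qquad \mathfrak r_-=\sum_i\mathbb Cf_i,\qquad \mathfrak r_-^\times=\Big\{\sum_it_if_i \Bigm| \text{all }t_i\ne0\Big\}.$$

Our purpose is to reprove the main results of Kostant's paper [K1]. The geometric part consists of the following statements.

- **(1)** $X=N\cdot\mathfrak r_-^\times$ is the unique open $B$-orbit in $\mathfrak n_-$.
- **(2)** Each $N$-orbit in $X$ meets $\mathfrak r_-^\times$ exactly once.
- **(3)** These coadjoint orbits have maximal dimension.
- **(4)** Every point of $\mathfrak r_-^\times$ has isotropy group $R$ in $N$.
- **(5)** $X\cong N/R\times\mathfrak r_-^\times$ as affine $B$-varieties.
- **(6)** $A(X)^N\cong A(\mathfrak r_-^\times)$ is the group algebra of $\Lambda(\mathcal B)$, with one basis vector $\xi_\nu$ of each weight $\nu\in\Lambda(\mathcal B)$.

Equivalently, the ring in (6) is the character ring of the torus through which $H$ acts on $\mathfrak r_-$. The algebraic part is as follows.

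- **(a)** Exactly $m$ of the $\xi_\nu$ are prime polynomials, and their weights $\mu_1,\dots,\mu_m$ form a basis of $\Lambda(\mathcal B)$.
- **(b)** $S(\mathfrak n)^N$ is the polynomial ring on $\xi_{\mu_1},\dots,\xi_{\mu_m}$. Its weights have multiplicity one, and its weight vectors are the monomials in these primes, up to scalars.
- **(c)** Its quotient field is that of $A(X)^N$, and is the field of all rational $N$-invariants.
- **(d)** It separates the $N$-orbits in $X$.
- **(e)** A polynomial invariant of weight $\sum k_i\beta_i$ is homogeneous of degree $\sum k_i$, and its restriction to $\mathfrak r_-$ is a nonzero multiple of $\prod t_i^{k_i}$.
- **(f)** The weights of $S(\mathfrak n)^N$ are exactly the dominant elements of $\Lambda(\mathcal B)$.

Statement (f) is due to Joseph [J], and [K1] obtains it by appeal to a companion paper. We include a proof.

Besides elementary Lie theory, we use three standard facts about complex linear algebraic groups (see [S, Chapters 2 and 5]).

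- **(F1)** An orbit is open in its closure.
- **(F2)** A bijective equivariant morphism of homogeneous spaces is an isomorphism.
- **(F3)** The orbits of a unipotent group in an affine variety are closed.

**0.2.** Dixmier [D] found the invariants in type $A$. The general case is due independently to Joseph [J] and Kostant. The proof in [K1] first partitions $\Delta_+$ into the root sets of $m$ Heisenberg algebras, by means of chains in the cascade. It then determines every way of writing a cascade root as a sum of two positive roots. This gives the isotropy algebra, and connectedness gives the isotropy group. The cross-section requires a further argument with the leading term of an exponential. The Heisenberg decomposition also underlies [J], [LW], [TY, §2] and [P].

Here all of these steps are replaced by the proof of Theorem 2.1, which we have not seen elsewhere. It works directly in the group and rests on one fact: a highest root vector commutes with the nilradical. No root outside the cascade has to be examined.

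**Remark 0.1.** The other ingredients have known sources. The passage from Theorem 2.1 to Theorem 2.2 is the dimension count of [K1]. Computing units modulo constants is a standard device, associated with Rosenlicht [R]. In §3 it gives a form of the Sato–Kimura description of relative invariants ([SK, §4]; see also [PY, §3]), and it replaces the arguments of [K1] on invariance of prime factors and on transcendence degree. The proof of (f) is the construction of Lipsman and Wolf [LW], as corrected and applied by Kostant [K2], written in terms of Taylor series.

## 1. The cascade

**1.1.** Put $\Delta_1=\Delta$. If the root system $\Delta_i$ is not empty, let $\beta_i$ be the highest root, relative to $\Delta_i\cap\Delta_+$, of one of its irreducible components, and put
$$\Delta_{i+1}=\{\varphi\in\Delta_i\mid(\varphi,\beta_i)=0\}. \tag{1.1}$$
The process ends with $\Delta_{m+1}=\emptyset$. Each step replaces one component by the set of its roots orthogonal to its highest root, and leaves the other components alone. The choices therefore affect only the numbering of $\mathcal B=\{\beta_1,\dots,\beta_m\}$. This set is Kostant's cascade. Its elements are mutually orthogonal, hence linearly independent.

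For $1\le i\le m+1$ let $\mathfrak g_i$, $\mathfrak n_i$ and $N_i$ be the centralizers of $h_1,\dots,h_{i-1}$ in $\mathfrak g$, $\mathfrak n$ and $N$. Then $\mathfrak g_i$ is reductive with root system $\Delta_i$. We have $N_i=\exp\mathfrak n_i$, because a nilpotent operator kills exactly the vectors fixed by its exponential. In particular
$$N=N_1\supset N_2\supset\dots\supset N_{m+1}=\{1\}. \tag{1.2}$$

**Lemma 1.1.** *The group $N_i$ fixes $e_i$, and $[e_i,\mathfrak h+\mathfrak n_i]\subset\mathbb Ce_i$. If $i\neq j$, then $[e_i,e_j]=[e_i,f_j]=0$.*

**Proof.** Since $e_i$ is a highest root vector of a simple ideal of $\mathfrak g_i$, it commutes with $\mathfrak n_i$. This gives the first sentence. As $e_j\in\mathfrak n_i$ for $j>i$, it also shows that $e_1,\dots,e_m$ commute. For $i\ne j$, then, $e_i$ is a highest weight vector of weight $0$ for the triple $(e_j,h_j,f_j)$, so it commutes with $f_j$. QED

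## 2. The open orbit

**2.1.** By Lemma 1.1, $R$ is a commutative group of dimension $m$ and $[\mathfrak r,\mathfrak r_-]\subset\mathfrak h$. Thus $\mathfrak r$ annihilates the image of $\mathfrak r_-$ in $\mathfrak g/\mathfrak b$, and
$$r\cdot\tau=\tau\qquad(r\in R,\ \tau\in\mathfrak r_-). \tag{2.1}$$
The following converse proves both (2) and (4).

**Theorem 2.1.** *If $u\in N$ and $\tau,\tau'\in\mathfrak r_-^\times$ satisfy $u\cdot\tau=\tau'$, then $u\in R$ and $\tau'=\tau$.*

**Proof.** By (2.1), we may replace $u$ by any element of $uR$ without changing the hypothesis. By (1.2) and induction, it is therefore enough to show that if $u\in N_i$ with $i\le m$, then $uR$ meets $N_{i+1}$.

Write $\tau=\sum t_jf_j$ and $\tau'=\sum t'_jf_j$. In the relation $u\tau-\tau'\in\mathfrak b$, take the component of weight zero for $h_1,\dots,h_{i-1}$. Since $u$ preserves the weight spaces of these elements, we get
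$$u\Big(\sum_{j\ge i}t_jf_j\Big)-\sum_{j\ge i}t'_jf_j\ \in\ \mathfrak h+\mathfrak n_i. \tag{2.2}$$
Now bracket with $e_i=ue_i$. By Lemma 1.1 the result is
$$t_i\,uh_i-t'_i\,h_i\ \in\ \mathbb Ce_i. \tag{2.3}$$
Since $uh_i\in h_i+\mathfrak n$ and $t_i\ne0$, it follows that $t'_i=t_i$ and $uh_i=h_i+2ce_i$ for some $c\in\mathbb C$. Hence
$$u\exp(ce_i)\,h_i=u(h_i-2ce_i)=h_i .$$
As $\exp(ce_i)\in R\cap N_i$, the element $u\exp(ce_i)$ lies in $uR\cap N_{i+1}$. QED

**2.2.** The torus $H$ normalizes $N$ and $R$, so $B$ acts on $N/R\times\mathfrak r_-^\times$ by
$$na:(uR,\tau)\mapsto(naua^{-1}R,\ a\tau)\qquad(n\in N,\ a\in H).$$
The linear independence of the $\beta_i$ makes $H$ transitive on $\mathfrak r_-^\times$, so this action of $B$ is transitive. We can now prove (1), (3) and (5).

**Theorem 2.2.** *The set $X=N\cdot\mathfrak r_-^\times$ is the unique open $B$-orbit in $\mathfrak n_-$, and*
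$$\psi:N/R\times\mathfrak r_-^\times\to X,\qquad(uR,\tau)\mapsto u\cdot\tau, \tag{2.4}$$
*is a $B$-isomorphism of affine varieties. The $N$-orbits in $X$ have dimension $\dim\mathfrak n-m$, and no coadjoint orbit of $N$ has larger dimension.*

**Proof.** The morphism $\psi$ is well defined by (2.1) and bijective by Theorem 2.1. It is $B$-equivariant, so $X$ is an orbit and $\psi$ is an isomorphism by (F2). Thus $\dim X=(\dim\mathfrak n-m)+m=\dim\mathfrak n_-$, and $X$ is open by (F1). Any other open orbit would meet $X$, so there is none.

The variety $N/R\cong N\cdot\tau$ is affine by (F3), and hence so is $X$. Finally, $\dim N\cdot z$ is the rank of the linear map $\mathfrak n\to\mathfrak g/\mathfrak b$, $x\mapsto[x,z]$. This rank is maximal on a nonempty open set of $z$, and that set meets $X$. QED

## 3. The invariants and their weights

**3.1.** For $\nu=\sum k_i\beta_i\in\Lambda(\mathcal B)$, Theorem 2.2 allows us to define $\xi_\nu\in A(X)$ by
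$$\xi_\nu\Big(u\cdot\sum_i t_if_i\Big)=t_1^{k_1}\cdots t_m^{k_m}\qquad(u\in N). \tag{3.1}$$
These functions form a basis of $A(X)^N\cong A(\mathfrak r_-^\times)$, and $\xi_\nu\xi_{\nu'}=\xi_{\nu+\nu'}$. For $a\in H$ we have $a^{-1}f_i=\chi_{\beta_i}(a)f_i$, so $\xi_\nu$ has weight $\nu$. This proves (6).

**Theorem 3.1.** *There is a $\mathbb Z$-basis $\mu_1,\dots,\mu_m$ of $\Lambda(\mathcal B)$ such that, up to scalars, $\xi_{\mu_1},\dots,\xi_{\mu_m}$ are exactly the prime polynomials on $\mathfrak n_-$ with no zero in $X$.*

**Proof.** We compute the group $\Gamma=A(X)^\times/\mathbb C^\times$ of units modulo constants in two ways.

First pull a unit back along the surjection $\mathfrak n\times\mathfrak r_-^\times\to X$, $(x,\tau)\mapsto\exp(x)\cdot\tau$. It becomes a unit of a polynomial ring over $\mathbb C[t_1^{\pm1},\dots,t_m^{\pm1}]$, that is, a scalar multiple of a Laurent monomial in the $t_i$. So $\nu\mapsto\xi_\nu$ is an isomorphism $\Lambda(\mathcal B)\to\Gamma$.

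On the other hand, $X$ is open in $\mathfrak n_-$ and $S(\mathfrak n)$ is factorial. A quotient $p/q$ of coprime polynomials is therefore a unit on $X$ exactly when neither $p$ nor $q$ has a zero there. So the primes with no zero in $X$, taken up to scalars, form a $\mathbb Z$-basis of $\Gamma$. Let the $\mu_j$ be the corresponding basis of $\Lambda(\mathcal B)$. QED

**Theorem 3.2.** *Let $\nu=\sum d_j\mu_j\in\Lambda(\mathcal B)$. Then*
$$\xi_\nu=\xi_{\mu_1}^{d_1}\cdots\xi_{\mu_m}^{d_m} \tag{3.2}$$
*is the prime factorization of the rational function $\xi_\nu$. In particular, $\xi_\nu$ is a polynomial if and only if all $d_j\ge0$. Moreover, statements* (a)–(e) *of §0.1 hold.*

**Proof.** The first two assertions, and with them (a), are immediate from Theorem 3.1.

(b) The space $S(\mathfrak n)^N$ is an $H$-submodule of $A(X)^N=\bigoplus_\nu\mathbb C\xi_\nu$, whose summands have distinct weights. The $\xi_\nu$ that it contains therefore form a basis of it. These are the monomials (3.2) with all $d_j\ge0$. Their linear independence is the algebraic independence of the $\xi_{\mu_j}$.

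(c), (d) By (2.4), the coordinates $t_i=\xi_{\beta_i}$ generate the field of rational $N$-invariants and separate the $N$-orbits in $X$. By (3.2) they are Laurent monomials in the $\xi_{\mu_j}$, which have no zero in $X$. So the $\xi_{\mu_j}$ have the same two properties.

(e) Since $N$ acts linearly, (3.1) gives $\xi_\nu(cz)=c^{k_1+\dots+k_m}\xi_\nu(z)$ for $c\in\mathbb C^\times$. The restriction formula is (3.1) with $u=1$. It also shows that all $k_i\ge0$ when $\xi_\nu$ is a polynomial. QED

**3.2.** It remains to prove (f). Nothing above depends on it.

**Theorem 3.3** (Joseph). *For $\nu\in\Lambda(\mathcal B)$, the function $\xi_\nu$ is a polynomial if and only if $\nu$ is dominant.*

**Proof.** A polynomial $\xi_\nu$ is a highest weight vector in a finite-dimensional $G$-submodule of $S(\mathfrak g)$, so its weight is dominant.

Conversely, let $\nu=\sum d_j\mu_j$ be dominant, and let $V$ be the irreducible $G$-module of highest weight $\nu$. The product of reflections $s_{\beta_1}\cdots s_{\beta_m}$ carries $\nu$ to the antidominant weight $-\nu$, which is thus the lowest weight of $V$. So $V^*$ also has highest weight $\nu$. Choose highest weight vectors $v\in V$ and $v^*\in V^*$. The function $F(g)=\langle v^*,gv\rangle$ is nonzero by irreducibility, and
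$$F(b^{-1}gb)=\chi_{2\nu}(b)F(g),\qquad F(gb)=\chi_\nu(b)F(g)\qquad(b\in B). \tag{3.3}$$

Let $p$ be the lowest nonzero homogeneous term in the Taylor series of $F\circ\exp$ at $0\in\mathfrak g$, and let $k$ be its degree. The first identity in (3.3) gives $p(b^{-1}x)=\chi_{2\nu}(b)p(x)$. In the second, take $g=\exp(sx)$ and $b=\exp(sy)$ with $x\in\mathfrak g$ and $y\in\mathfrak b$. Since $gb=\exp\big(s(x+y)+O(s^2)\big)$, comparing coefficients of $s^k$ gives $p(x+y)=p(x)$.

Thus $p$ is a nonzero $N$-invariant polynomial of weight $2\nu$ on $\mathfrak g/\mathfrak b=\mathfrak n_-$, and so it is a multiple of $\xi_{2\nu}$. By Theorem 3.2 all $2d_j\ge0$, and hence $\xi_\nu$ is a polynomial. QED

**Remark 3.4.** Two further statements of [K1] follow. Let $\rho$ be half the sum of the positive roots. The irreducible module of highest weight $\rho$ is self-dual, so the same construction gives an invariant of weight $2\rho$. Hence $2\rho\in\Lambda(\mathcal B)$. It follows that $s_{\beta_1}\cdots s_{\beta_m}$ sends $\rho$ to $-\rho$, and so it is the longest element of the Weyl group. Also $2n\rho-\mu_j$ is dominant for large integers $n$, so $\xi_{\mu_j}$ divides $\xi_{2\rho}^{\,n}$. The generators $\xi_{\mu_1},\dots,\xi_{\mu_m}$ are therefore exactly the prime factors of $\xi_{2\rho}$.
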